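\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm{(\arabic{enumi})}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title[Non-rigidity of monotone Lagrangian submanifolds]
{Existence and non-rigidity of monotone Lagrangian submanifolds of $\CP^n$
with prescribed minimal Maslov number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study to what extent the minimal Maslov number controls the topology of a monotone
Lagrangian submanifold of $\CP^n$.
Let $N$ be any divisor of $2(n+1)$ with $2\le N\le (n+1)/2$.
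Firstly, we prove that $N$ is the minimal Maslov number of such a submanifold.
Secondly, for each fixed $n\ge 29$, we prove that the submanifolds realizing $N$ have
unbounded $\Z_2$-Betti numbers.
Thirdly, for each fixed large $n$, we prove that their fundamental groups have unsolvable
isomorphism problem.
Hence, in high dimensions, only the two largest values $n+1$ and $2(n+1)/3$
can force homological rigidity.
\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper Lagrangian submanifolds are closed, connected and embedded.
For a Lagrangian submanifold $L$ of a symplectic manifold $(M,\omega)$ we write
$$
I_{\mu,L}:\pi_2(M,L)\to\Z,\qquad I_\omega:\pi_2(M,L)\to\R
$$
for the Maslov index and the symplectic area.
We call $L$ {\it monotone} if $I_\omega$ is a positive multiple of $I_{\mu,L}$.
Its {\it minimal Maslov number} $N_L$ is given by $\mathrm{Im}(I_{\mu,L})=N_L\Z$.

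Let $L$ be monotone in the complex projective space $(\CP^n,\omega_{\rm FS})$.
A line has Maslov index $2(n+1)$, and it is known that $N_L\le n+1$
(see \cite{Seidel00} and \cite[Proposition 2]{Iriyeh}). Therefore
\begin{equation}\label{eq:k}
N_L=\frac{2(n+1)}{k}\quad\text{for an integer } k\ge 2.
\end{equation}
The real projective space has $k=2$. The value $k=3$ is taken by the Clifford torus in $\CP^2$ and by
$$
\frac{SU(3)}{SO(3)\Z_3},\quad \frac{SU(3)}{\Z_3},\quad
\frac{SU(6)}{Sp(3)\Z_6},\quad \frac{E_6}{F_4\Z_3}
$$
in dimensions $5,8,14$ and $26$.
Homological rigidity theorems are known at both of these values.
Iriyeh \cite[Section 7]{Iriyeh} regarded them as steps toward a classification of monotone
Lagrangian submanifolds of $\CP^n$, and suggested that a relatively large $N_L$ tends to
determine the $\Z_2$-cohomology.

We show that this fails, in a strong sense, for every $k\ge4$.
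As usual in Floer theory, we only consider $N_L\ge2$.

\begin{dfn}\rm
An integer $N$ is {\it admissible for $n$} if $N$ divides $2(n+1)$ and $2\le N\le (n+1)/2$.
\end{dfn}

These are all the values $N\ge2$ allowed by (\ref{eq:k}) other than $n+1$ and $2(n+1)/3$.
Our examples contain the factor
$$
K_N=(S^1\times S^{N-1})/\pm1 .
$$
It is diffeomorphic to $S^1\times S^{N-1}$ for even $N$, and is the non-orientable
$S^{N-1}$-bundle over $S^1$ for odd $N$.

\subsection{Realization of minimal Maslov numbers}

Oganesyan \cite{Oganesyan} realized the proper divisors $N\ge2$ of $n+1$ by means of intersections
of real quadrics. These are the admissible values with even $k$.
We realize all admissible values.

\begin{thm}\label{thm:exist}
If $N$ is admissible for $n$, then $S^{n-N}\times K_N$ embeds in $\CP^n$ as a monotone
Lagrangian submanifold with minimal Maslov number $N$.
\end{thm}

Together with (\ref{eq:k}) and the example $\RP^n$, this gives

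\begin{cor}
Suppose that $3\nmid n+1$. An integer $N\ge2$ is the minimal Maslov number of a monotone
Lagrangian submanifold of $\CP^n$ if and only if it is a proper divisor of $2(n+1)$.
\end{cor}

When $3\,|\,n+1$, only the value $2(n+1)/3$ is left undecided.

\subsection{Failure of homological rigidity}

We first recall what is known for $k=2,3$.
The following theorem completes work of Seidel \cite{Seidel00}, Biran \cite{Biran06} and
Damian \cite{Damian12}.

\begin{thm}[Konstantinov-Smith \cite{KS}]
A monotone Lagrangian submanifold $L\subset\CP^n$ with $N_L=n+1$ is homotopy equivalent to $\RP^n$.
\end{thm}

\begin{thm}[Iriyeh \cite{Iriyeh}]\label{thm:Iriyeh}
A Lagrangian submanifold $L\subset\CP^n$ with $3H_1(L;\Z)=0$ is monotone with $N_L=2(n+1)/3$.
If $n=5$ or $8$, it has the $\Z_2$-cohomology groups of $SU(3)/(SO(3)\Z_3)$ or $SU(3)/\Z_3$,
respectively.
\end{thm}

For smaller $N_L$ there are many examples
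(see, for instance, \cite{OU}, \cite{BP} and \cite{Oganesyan}).
Those of \cite{Oganesyan} have increasingly complicated topology as $n$ grows, and
Vianna \cite{Vianna} found infinitely many Hamiltonian isotopy classes of monotone tori in $\CP^2$.
As far as we know, however, the constructions in the literature give only finitely many
{\it homotopy types} with $N_L\ge2$ in each $\CP^n$.
Our main result is that there are infinitely many, already for $N_L=(n+1)/2$.
Let $\Sigma_g$ be the closed orientable surface of genus $g$.

\begin{thm}\label{thm:main}
Let $n\ge29$ and let $N$ be admissible for $n$. For every $g\ge2$ the manifold
$$
\Sigma_g\times S^{n-N-2}\times K_N
$$
embeds in $\CP^n$ as a monotone Lagrangian submanifold with minimal Maslov number $N$.
In particular, $n$ and $N_L$ do not bound $\dim H^*(L;\Z_2)$.
\end{thm}

The method gives a general principle: the classification of monotone Lagrangian submanifolds
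with admissible $N_L$ includes that of the topological types of exact Lagrangian submanifolds
with zero Maslov class in any parallelizable Weinstein domain.

\begin{thm}\label{thm:Weinstein}
Let $Y$ be a Weinstein domain of dimension $2b$, with a trivialization of $TY$ as a complex
vector bundle. There is an integer $n_0(Y)$ with the following property.
Let $n\ge n_0(Y)$, let $N$ be admissible for $n$, and let $B\subset Y$ be any exact Lagrangian
submanifold whose Maslov class with respect to the trivialization is zero. Then
$$
B\times S^{n-N-b}\times K_N
$$
embeds in $\CP^n$ as a monotone Lagrangian submanifold with minimal Maslov number $N$.
Here $n-N-b\ge2$.
\end{thm}

The essential point is that $n_0(Y)$ depends neither on $B$ nor on $N$.
The case of cotangent bundles reads as follows.

\begin{cor}\label{cor:any}
For all sufficiently large $n$, depending on $B$ or $X$, and all $N$ admissible for $n$,
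the following hold.
\begin{enumerate}
\item If $B$ is a closed connected orientable manifold and $TB\otimes\C$ is trivial, then
$B\times S^{n-N-\dim B}\times K_N$ embeds in $\CP^n$ as a monotone Lagrangian submanifold with
minimal Maslov number $N$.
\item If $X$ is a finite connected simplicial complex, then $X$ is a homotopy retract of a monotone
Lagrangian submanifold $L\subset\CP^n$ with $N_L=N$.
\end{enumerate}
\end{cor}

\subsection{Fundamental groups}

For fundamental groups, the dimension needed depends only on the numbers of generators and
relators, and not on the lengths of the relators.

\begin{thm}\label{thm:groups}
For all $p,q\ge1$ there is an integer $n_1(p,q)$ with the following property.
Let $n\ge n_1(p,q)$, let $N$ be admissible for $n$, and let $G$ be any group presented by $p$
generators and $q$ relators. Then there is a monotone Lagrangian submanifold $L\subset\CP^n$
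with $N_L=N$ and
$$
\pi_1(L)\cong
\begin{cases} G\times\Z & (N\ge3),\\ G\times\Z^2 & (N=2).\end{cases}
$$
\end{thm}

\begin{cor}\label{cor:undecidable}
Fix a sufficiently large $n$ and any $N$ admissible for $n$.
There is no algorithm which, given finite presentations of the fundamental groups of two monotone
Lagrangian submanifolds of $\CP^n$ with minimal Maslov number $N$, decides whether these groups are
isomorphic.
\end{cor}

\subsection{Organization of the paper}

Audin, Lalonde and Polterovich \cite{ALP94} showed how to embed the product of an immersed
and an embedded Lagrangian submanifold in $\C^n$.
In $\CP^n$ the difficulty is one of size, because monotonicity fixes the scale:
a Lagrangian submanifold whose minimal disc area is $1$ has to fit into a projective space
whose lines have area $k$. This is a real constraint; for an $n$-torus it forces $k\ge n+1$ \cite{CM}.

Section 2 describes Polterovich's embedding of $K_N$ and reduces the problem to one in a ball.
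In Section 3 we prove an embedding theorem for $B\times K$, where $B$ lies in an affine variety.
The capacity of the ball depends only on $K$ and on the degrees of the equations.
In Section 4 we observe that $K_N$ can carry $[N/2]$ quadratic equations at once in a ball of
capacity just above $3$. Since any system of equations can be rewritten with quadrics, this gives
Theorems \ref{thm:exist} and \ref{thm:Weinstein}.
Sections 5 and 6 supply the exact Lagrangian submanifolds needed for
Theorems \ref{thm:main} and \ref{thm:groups}.
Section 7 lists what remains open.

\section{Model Lagrangian submanifolds}

We put $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$. On $\C^n$ we use
$$
\lambda_0=d^c|z|^2=\frac1{2\pi}\sum_j(x_j\,dy_j-y_j\,dx_j),\qquad \omega_0=d\lambda_0 .
$$
We normalize $\omega_{\rm FS}=dd^c\log(1+|z|^2)$, so that lines have area $1$. The ball
$$
D^{2n}(k)=\{z\in\C^n\mid |z|^2<k\}
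$$
is then symplectomorphic to the affine part $(\C^n,k\omega_{\rm FS})$ of $(\CP^n,k\omega_{\rm FS})$.

Let $L$ be a Lagrangian submanifold of a K\"ahler manifold with a complex volume form $\Omega$.
Its {\it Maslov class} $\mu_L\in H^1(L;\Z)$ is the homotopy class of the map $L\to S^1$ given by the
phase of $\Omega(e_1,\dots,e_n)^2$, where $e_1,\dots,e_n$ is any basis of the tangent space of $L$.
On $\C^n$ we take $\Omega=dz_1\wedge\dots\wedge dz_n$, and we call $[\lambda_0|_L]$ the
{\it Liouville class}.

\begin{dfn}\rm
A Lagrangian submanifold $L\subset\C^n$ is {\it of type $N$} if its Liouville class is a primitive
integral class $\kappa$ and $\mu_L=N\kappa$.
\end{dfn}

\begin{lem}\label{lem:monotone}
Let $kN=2(n+1)$ with $k\in\Z$. If $L\subset D^{2n}(k)$ is of type $N$, then $L$ is monotone in
$(\CP^n,k\omega_{\rm FS})$ and $N_L=N$.
\end{lem}

\noindent{\bf Proof.} \
A disc in $\CP^n$ with boundary $\gamma\subset L$ differs in homology from a disc in the ball with
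the same boundary by $l$ times a line, for some $l\in\Z$.
Its area is $\kappa(\gamma)+kl$ and its Maslov index is $N\kappa(\gamma)+2(n+1)l$.
Thus $I_{\mu,L}=NI_\omega$, and the image of $I_\omega$ is $\Z$.
\hfill\qed

\smallskip

Following Polterovich \cite{Polterovich91'}, for $N\ge2$ we realize $K_N$ as the Lagrangian submanifold
$$
K_N=\{e^{i\theta}x\mid \theta\in\R,\ x\in\R^N,\ |x|^2=2\}\subset\C^N .
$$

\begin{lem}\label{lem:K}
The submanifold $K_N$ is of type $N$.
There are unitary coordinates $u_1,\dots,u_N$ such that on $K_N$ we have
\begin{equation}\label{eq:half}
\sum_{j=1}^{N}|u_j|^2=2,\qquad \sum_{j=1}^{[N/2]}|u_j|^2\le1 .
\end{equation}
\end{lem}

\noindent{\bf Proof.} \
On $K_N$ we have $\lambda_0=d\theta/\pi$, where $\theta$ is well defined modulo $\pi$.
This class is integral, and it takes the value $1$ on a loop joining $(0,x)$ to $(\pi,-x)$.
The phase of the square of the volume form is $-e^{2iN\theta}$, so $K_N$ is of type $N$.
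Put $u_j=(z_{2j-1}+iz_{2j})/\sqrt2$ for $j\le[N/2]$ and complete these to unitary coordinates.
On $K_N$ we have $|u_j|^2=(x_{2j-1}^2+x_{2j}^2)/2$ for $j\le [N/2]$, which gives (\ref{eq:half}).
\hfill\qed

\smallskip

The other factor of our examples lies in an affine variety.
Let $P=(P_1,\dots,P_r):\C^{b+r}\to\C^r$ be a polynomial map, and let $W_P$ be the set of points of
$P^{-1}(0)$ at which $dP$ is surjective.
Near $W_P$ we can write
\begin{equation}\label{eq:residue}
dw_1\wedge\dots\wedge dw_{b+r}=\widetilde\Omega\wedge dP_1\wedge\dots\wedge dP_r
\end{equation}
with a smooth $(b,0)$-form $\widetilde\Omega$.
Its restriction $\Omega_P$ to $W_P$ is the residue volume form.

\begin{dfn}\rm
A closed connected submanifold $B\subset W_P$ of real dimension $b$ is {\it carried by $P$} if
\begin{enumerate}
\item $d^c\rho|_B$ is exact for some smooth strictly plurisubharmonic function $\rho$ on $\C^{b+r}$,
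so that $B$ is Lagrangian in $(W_P,dd^c\rho)$,
\item the Maslov class of $B$ with respect to $\Omega_P$ is zero.
\end{enumerate}
\end{dfn}

For example, the real sphere $S^l$, $l\ge1$, is carried by $w_1^2+\dots+w_{l+1}^2-1$, with $\rho=|w|^2$.
If $B$ and $B'$ are carried by $P$ and $P'$, then $B\times B'$ is carried by $P\times P'$.

\section{K\"ahler potentials and an embedding theorem}

The aim of this section is the following theorem.

\begin{thm}\label{thm:embedding}
Let $B$ be carried by $P:\C^{b+r}\to\C^r$, and let $K\subset\C^m$ be a Lagrangian submanifold,
where $m\ge r$.
Let $d_1,\dots,d_m$ be positive integers with $\deg P_j\le d_j$ for $j\le r$.
Let $k$ be a real number such that
\begin{equation}\label{eq:size}
H(u):=\sum_{j=1}^m d_j|u_j|^2<k\quad\text{for all } u\in K .
\end{equation}
Then $B\times K$ has a Lagrangian embedding in $D^{2(b+m)}(k)$ whose Liouville and Maslov classes
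are the pull-backs of those of $K$.
\end{thm}

For $r=m=1$ this is close to Biran's circle bundle construction \cite{Biran06}.
The use of regularized maxima of potentials to produce large symplectic embeddings is familiar from
work of Witt Nystr\"om \cite{WN}.

\subsection{Three preliminary lemmas}

Two smooth strictly plurisubharmonic functions $f_1,f_2$ have a {\it regularized maximum}.
It is smooth and strictly plurisubharmonic, and it equals $\max(f_1,f_2)$ wherever $|f_1-f_2|\ge1$
(see \cite[Lemma I.5.18]{Demailly}).

\begin{lem}\label{lem:truncate}
Let $R<R'$ and let $\rho$ be smooth and strictly plurisubharmonic near $\{|w|\le R'\}\subset\C^M$.
There is a smooth strictly plurisubharmonic function on $\C^M$ which equals $\rho$ for $|w|\le R$,
and equals $A\log(1+|w|^2)+A'$ for $|w|\ge R'$, where $A>0$ and $A'$ are constants.
\end{lem}

\noindent{\bf Proof.} \
Choose $A,A'$ so that $A\log(1+|w|^2)+A'$ is less than $\rho-1$ for $|w|\le R$ and greater than
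$\rho+1$ for $|w|=R'$. Take the regularized maximum on $\{|w|\le R'\}$.
\hfill\qed

\begin{lem}\label{lem:Moser}
Let $d\lambda$ be a symplectic form on a manifold $U$, and let $C\subset U$ be compact.
Suppose that $\lambda_\eps\to\lambda$ in $C^\infty_{\rm loc}$ as $\eps\to0$.
For small $\eps$ there are embeddings $f_\eps$ of a fixed neighbourhood of $C$ into $U$ such that
$f_\eps^*\lambda_\eps-\lambda$ is exact and $f_\eps\to\mathrm{id}$ in $C^\infty$.
\end{lem}

\noindent{\bf Proof.} \
Put $\alpha_t=(1-t)\lambda+t\lambda_\eps$.
For small $\eps$, the equation $\iota_{X_t}d\alpha_t=\lambda-\lambda_\eps$ defines a $C^\infty$-small
vector field on a relatively compact neighbourhood of $C$.
Its flow $\phi_t$ exists near $C$ for $0\le t\le1$, and
$\frac{d}{dt}\phi_t^*\alpha_t=d\,\phi_t^*(\iota_{X_t}\alpha_t)$. Take $f_\eps=\phi_1$.
\hfill\qed

\smallskip

The next lemma describes the K\"ahler potential of a weighted projective space in an affine chart.

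\begin{lem}\label{lem:potential}
Let $H$ be as in $(\ref{eq:size})$ and let $c>0$.
There are a smooth strictly plurisubharmonic function $\Psi$ on $\C^m$ and a diffeomorphism
$\sigma:\C^m\to\{H<c\}$ such that $d^c\Psi=\sigma^*\lambda_0$ and
\begin{equation}\label{eq:growth}
\Psi(u)\le c\log\max\bigl(1,|u_1|^{2/d_1},\dots,|u_m|^{2/d_m}\bigr)+m+1 .
\end{equation}
\end{lem}

\noindent{\bf Proof.} \
Define
$$
\Psi(u)=\min_{\tau\in\R}\Bigl(c\tau+e^{-\tau}+\sum_je^{-d_j\tau}|u_j|^2\Bigr).
$$
Substituting the logarithm in (\ref{eq:growth}) for $\tau$ proves that inequality.
The minimum is attained at the unique solution $\tau=\tau(u)$ of
$$
e^{-\tau}+\sum_jd_je^{-d_j\tau}|u_j|^2=c,
$$
which is smooth in $u$ by the implicit function theorem.
Put $\sigma(u)_j=e^{-d_j\tau(u)/2}u_j$. Then $H(\sigma(u))=c-e^{-\tau(u)}$, so $\sigma$ is a
diffeomorphism onto $\{H<c\}$ with inverse $u_j=(c-H(v))^{-d_j/2}v_j$.

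Since the $\tau$-derivative vanishes at the minimum, $d\Psi=\sum e^{-d_j\tau}d|u_j|^2$. Hence
$$
d^c\Psi=\sum_je^{-d_j\tau}d^c|u_j|^2=\sigma^*\lambda_0 .
$$
The $(1,1)$-form $dd^c\Psi=\sigma^*\omega_0$ is therefore nondegenerate.
It is positive at the origin, and so it is positive everywhere.
\hfill\qed

\subsection{Proof of Theorem \ref{thm:embedding}}

Put $n=b+m$ and write points of $\C^n$ as $z=(w,y)\in\C^{b+r}\times\C^{m-r}$.

\smallskip
\noindent{\it Step 1. A potential of slow growth.}
Choose $c$ with $\max_KH<c<k$, and take $\Psi$ and $\sigma$ from Lemma \ref{lem:potential}.
Then $K'=\sigma^{-1}(K)$ is Lagrangian in $(\C^m,dd^c\Psi)$.
Because $\sigma$ is a symplectomorphism of contractible manifolds, $K'$ has the same Liouville and
Maslov classes as $K$.

Let $\rho$ be a potential for which $B$ is exact.
By Lemma \ref{lem:truncate} we may assume that $\rho=A\log(1+|w|^2)+A'$ outside a compact set.
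Fix $\delta>0$ with $c+\delta A<k$. For $\eps>0$ define
$$
\Theta_\eps(w,y)=\bigl(P(w)/\eps,\,y\bigr)\in\C^m,\qquad
\Phi_\eps=\delta\rho(w)+\Psi\circ\Theta_\eps .
$$
The Levi form of the first summand is positive on vectors with nonzero $w$-component.
That of the second is semipositive, and positive on nonzero vectors with zero $w$-component.
Thus $\Phi_\eps$ is strictly plurisubharmonic.
Since $\deg P_j\le d_j$, the inequality (\ref{eq:growth}) yields a constant $C_\eps$ such that
\begin{equation}\label{eq:slow}
\Phi_\eps(z)\le(c+\delta A)\log(1+|z|^2)+C_\eps .
\end{equation}

\smallskip
\noindent{\it Step 2. The Lagrangian submanifold.}
Let $U$ be a relatively compact neighbourhood of $B$ in $W_P$.
As $P$ is a submersion along $W_P$, there is a smooth open embedding $e$ of
$U\times\{a\in\C^r\mid |a|<a_0\}$ into $\C^{b+r}$, for some $a_0>0$, with $e(x,0)=x$ and $P(e(x,a))=a$.
Let $V\subset\C^m$ be an open ball containing $K'$. For small $\eps$ define an open embedding
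$$
j_\eps:U\times V\to\C^n,\qquad
j_\eps(x,u)=\bigl(e(x,\eps u_1,\dots,\eps u_r),\,u_{r+1},\dots,u_m\bigr).
$$
The map $\Theta_\eps$ is holomorphic and $\Theta_\eps\circ j_\eps(x,u)=u$.
The $w$-component of $j_\eps$ converges to $(x,u)\mapsto x$. Consequently, in $C^\infty_{\rm loc}$,
$$
j_\eps^*d^c\Phi_\eps\longrightarrow\lambda:=\delta\,d^c\rho|_{U}+d^c\Psi\qquad(\eps\to0).
$$
In the same way, (\ref{eq:residue}) gives
\begin{equation}\label{eq:volume}
\eps^{-r}j_\eps^*(dz_1\wedge\dots\wedge dz_n)\longrightarrow
\Omega_P\wedge du_1\wedge\dots\wedge du_m .
\end{equation}

The form $d\lambda$ is symplectic and $B\times K'$ is Lagrangian for it.
Apply Lemma \ref{lem:Moser} with $C=B\times K'$, and put
$$
L=j_\eps f_\eps(B\times K').
$$
Then $L$ is Lagrangian for $dd^c\Phi_\eps$.
The class $[d^c\Phi_\eps|_L]$ equals $[\lambda|_{B\times K'}]$, which is the pull-back of the Liouville
class of $K$ because $B$ is exact.
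The right-hand side of (\ref{eq:volume}) does not vanish on the tangent spaces of $B\times K'$.
So for small $\eps$ we have $\mu_L=\mu_B+\mu_{K'}=\mu_K$. We fix such an $\eps$.

\smallskip
\noindent{\it Step 3. Passage to the ball.}
Choose a constant $C'$ so large that $F=k\log(1+|z|^2)-C'$ is less than $\Phi_\eps-1$ near $L$.
By (\ref{eq:slow}) we have $F>\Phi_\eps+1$ outside a compact set.
The regularized maximum $\Phi$ of $\Phi_\eps$ and $F$ thus equals $\Phi_\eps$ near $L$, and $\Phi-F$
has compact support.
The forms $dd^c((1-t)\Phi+tF)$ are all K\"ahler, so Moser's argument gives a compactly supported
symplectomorphism
$$
(\C^n,dd^c\Phi)\to(\C^n,k\omega_{\rm FS}).
$$
The target is symplectomorphic to $D^{2n}(k)$.
Since these manifolds are contractible, the Liouville and Maslov classes of $L$ are preserved.
\hfill\qed

\section{From affine varieties and Weinstein domains to $\CP^n$}

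We first combine Theorem \ref{thm:embedding} with the inequality (\ref{eq:half}).

\begin{lem}\label{lem:three}
Suppose that $B$ is carried by $r\le N/2$ polynomials of degree at most two.
Then, for every real $k>3$, the product $B\times K_N$ embeds in $D^{2(b+N)}(k)$ as a Lagrangian
submanifold of type $N$.
\end{lem}

\noindent{\bf Proof.} \
Use the coordinates of Lemma \ref{lem:K}, with $d_j=2$ for $j\le r$ and $d_j=1$ for $j>r$.
By (\ref{eq:half}), $H\le3$ on $K_N$.
\hfill\qed

\smallskip

\noindent{\bf Proof of Theorem \ref{thm:exist}.} \
We have $k=2(n+1)/N\ge4$ and $n-N\ge N-1\ge1$.
The sphere $S^{n-N}$ is carried by one quadric, so Lemmas \ref{lem:three} and \ref{lem:monotone} apply.
\hfill\qed

\smallskip

If $N$ is small, there may be too many equations for Lemma \ref{lem:three}.
But then $k$ is large, and there is room to use Theorem \ref{thm:embedding} twice.

\begin{pro}\label{pro:quadrics}
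Suppose that a $b$-dimensional manifold $B$ is carried by $r$ polynomials of degree at most two.
Let $n\ge\max(6r,2b)+5$ and let $N$ be admissible for $n$.
Then $l=n-N-b\ge2$, and $B\times S^l\times K_N$ embeds in $\CP^n$ as a monotone Lagrangian
submanifold with minimal Maslov number $N$.
\end{pro}

\noindent{\bf Proof.} \
We have $l\ge(n-1)/2-b\ge2$. Put $k=2(n+1)/N$.
By Lemma \ref{lem:monotone} it suffices to find an embedding of type $N$ in $D^{2n}(k)$.

If $4\le k\le6$, then $N\ge(n+1)/3\ge2(r+1)$.
Since $B\times S^l$ is carried by $r+1$ polynomials of degree at most two,
Lemma \ref{lem:three} gives the embedding.

Let $k\ge7$ and put $m=n-b\ge r$.
By Lemma \ref{lem:three}, $K=S^l\times K_N$ embeds in $D^{2m}(7/2)$ with type $N$.
Apply Theorem \ref{thm:embedding} to $B$ and this $K$, with all $d_j=2$.
Condition (\ref{eq:size}) holds because $H<7\le k$ on $K$.
\hfill\qed

\smallskip

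Next we show that quadrics suffice for any parallelizable Weinstein domain.

\begin{pro}\label{pro:algebraic}
Let $Y$ be as in Theorem \ref{thm:Weinstein}.
There is a single polynomial map of degree at most two which carries a diffeomorphic copy of every
exact Lagrangian submanifold of $Y$ with zero Maslov class.
\end{pro}

\noindent{\bf Proof.} \
By Cieliebak and Eliashberg \cite[Theorem 1.1 and Proposition 11.8]{CE}, the completion of $Y$ is
exact symplectomorphic to $(Z,d^c\varphi)$, where $Z$ is a Stein manifold and $\varphi$ is strictly
plurisubharmonic. We regard $Y$ as a compact subset of $Z$.

Embed $Z$ as a closed complex submanifold of some $\C^M$.
Since $TZ$ is topologically trivial, so is the normal bundle after we increase $M$ by $b$.
By the Oka-Grauert principle the conormal bundle has a holomorphic frame.
By Cartan's Theorem B this frame is $dG_1,\dots,dG_{M-b}$ for entire functions $G_j$ vanishing on $Z$
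(see \cite{Forstneric} for these facts).
Formula (\ref{eq:residue}) gives a volume form $\Omega_G$ on $Z$.
Every class in $H^1(Z;\Z)$ is represented by a holomorphic function $Z\to\C^*$.
Multiplying one element of the frame by such a function, we may assume that $\Omega_G$ is homotopic
to the volume form of the given trivialization.

We now extend the potential. Take a closed ball $\Delta\subset\C^M$ centred at $0$ with $Y$ in its
interior. Let $h=(h_1,\dots,h_\nu)$ be entire functions generating the ideal sheaf of $Z$ near $\Delta$,
and put
$$
\chi=\sum_i|h_i|^2+\sum_{i,j}|h_iw_j|^2 .
$$
Over $\Delta$, the Levi form of $\chi$ is semipositive, and its nonzero null vectors are tangent to $Z$.
On those vectors the Levi form of any smooth extension $\widetilde\varphi$ of $\varphi$ is positive.
By compactness, $\widetilde\varphi+A\chi$ is strictly plurisubharmonic near $\Delta$ for large $A$.
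Lemma \ref{lem:truncate} then gives a strictly plurisubharmonic function $\rho$ on $\C^M$ with
$\rho|_Z=\varphi$ near $Y$.

Let $P$ be a Taylor polynomial of $G$ of high degree.
A fixed relatively compact neighbourhood of $Y$ in $Z$ has an open embedding into $W_P$ which tends
to the inclusion in $C^\infty$ as the degree grows.
By Lemma \ref{lem:Moser} we can correct it to an embedding $f:Y\to W_P$, still close to the inclusion,
such that $f^*d^c\rho-d^c\varphi$ is exact.
Fix the degree so high that $f^*\Omega_P/\Omega_G$ has positive real part on all Lagrangian planes
at points of $Y$.
Then $P$ carries $f(B)$ for every exact $B\subset Y$ with zero Maslov class.

It remains to lower the degree.
Introduce a variable $z_I$ for each monomial $w^I$ with $2\le|I|\le\deg P$, and put $z_I=w^I$ if $|I|=1$.
For each new variable choose a factorization $w^I=w_jw^{I'}$ and impose the equation $z_I-w_jz_{I'}=0$.
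These quadrics cut out the graph of $w\mapsto(w^I)$, and their Jacobian in the new variables is
unitriangular. On this graph the equations $P=0$ can be written as equations of degree at most one.
The new system defines a copy of $W_P$ with the same residue form up to sign.
As a potential we take $\rho(w)+\sum_I|z_I-w^I|^2$.
\hfill\qed

\smallskip

\noindent{\bf Proof of Theorem \ref{thm:Weinstein}.} \
Let $r$ be the number of equations given by Proposition \ref{pro:algebraic}.
By Proposition \ref{pro:quadrics} we can take $n_0(Y)=\max(6r,2b)+5$.
\hfill\qed

\smallskip

\noindent{\bf Proof of Corollary \ref{cor:any}.} \
(1) The tangent bundle of the cotangent disc bundle $Y=D^*B$ is trivial.
Since $B$ is orientable, the Maslov class of the zero section is divisible by $2$.
It becomes zero after one vector of the frame is multiplied by a suitable map to $S^1$.
Now apply Theorem \ref{thm:Weinstein}.

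(2) Embed $X$ in $\R^M$ with $M\ge2\dim X+2$, and let $B$ be the boundary of a smooth regular
neighbourhood. It is stably parallelizable, so $TB\otimes\C$ is stably trivial, and hence trivial for
dimension reasons. The natural map $B\to X$ is $(M-\dim X-1)$-connected, so it has a section up to
homotopy. Apply (1).
\hfill\qed

\section{Unbounded Betti numbers}

Consider the smooth affine curve
$$
E=\{(x,y,v)\in\C^3\mid v=x^2,\ y^2=(v-1)(v-4)\}
$$
with the form $\lambda_0$. Its residue form is $\Omega_E=\pm dx/2y$.
The surface $E\times E$ is cut out by four quadrics.

\begin{pro}\label{pro:genus}
For every $g\ge2$, the surface $E\times E$ contains an exact Lagrangian submanifold diffeomorphic to
$\Sigma_g$ with zero Maslov class.
\end{pro}

Theorem \ref{thm:main} follows from this and Proposition \ref{pro:quadrics} with $r=4$ and $b=2$.

We shall join two tori by Lagrangian surgery \cite{Polterovich91} at $g-1$ points.
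(See \cite{Keating} for other constructions of Lagrangian submanifolds of higher genus in affine
varieties.) Exactness prescribes the differences between the sizes of the necks.
To make room for the necks, we first separate the intersection points by a shear.

\smallskip

\noindent{\bf Proof.} \
Put $m=g-1$.
Let $c_-,c_0,c_+\subset E$ be the circles lying over the intervals $[-2,-1]$, $[-1,1]$, $[1,2]$ of the
$x$-plane. On each of them $x$ and $v$ are real, and $y$ is real or purely imaginary.
Hence $\lambda_0$ vanishes on them and their Maslov classes are zero.
The circles $c_\pm$ are disjoint, and each meets $c_0$ transversally in one point.
Choose a thin annular neighbourhood
$$
\mathcal A=\{(t,p)\mid t\in\R/\Z,\ |p|<2\eta\},\qquad \omega_0=dp\wedge dt,
$$
in which $c_0=\{p=0\}$, $c_+=\{t=0\}$ and $c_-=\{t=1/2\}$.
Then $\lambda_0-p\,dt$ is exact on $\mathcal A$.
Since $c_0$ has zero Maslov class, Maslov indices of loops in $\mathcal A$ or
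$\mathcal A\times\mathcal A$ can be computed in the coordinate trivialization.
We orient $c_-$ by increasing $p$.

\smallskip
\noindent{\it Step 1. A spiral.}
Choose smooth functions $t,p_0:[-1,1]\to\R$ as follows.
The function $t$ is nondecreasing, equals $1/2$ near $-1$, and satisfies
$$
t(\sigma)+t(-\sigma)=m+1,\qquad t(-\tfrac12)=\tfrac34,\qquad t'>0\ \text{ on }[-\tfrac12,\tfrac12].
$$
The function $p_0$ is odd, vanishes on $[-\frac12,\frac12]$, has positive derivative elsewhere,
and equals $\eta\sigma$ near $\pm1$.
For $0\le\eps\le1$ put $p_\eps=(1-\eps)p_0+\eps\eta\sigma$.
Let $\gamma_\eps:S^1\to E$ be obtained from $c_-$ by replacing the segment $|p|\le\eta$ with the arc
$(t(\sigma)\bmod 1,\,p_\eps(\sigma))$. We also denote the parameter on $S^1\supset[-1,1]$ by $\sigma$.

The curve $\gamma_\eps$ is immersed for $\eps\ge0$ and embedded for $\eps>0$.
It is exact, because $p_\eps t'$ is odd.
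For $\eps>0$ the new arc is transverse to $\partial_t$, like the old one.
Hence $\gamma_\eps$ has zero Maslov class.
It meets $c_+$ exactly at the parameters $\sigma_1,\dots,\sigma_m\in(-\frac12,\frac12)$ with
$t(\sigma_j)=j$.

\smallskip
\noindent{\it Step 2. A sheared torus.}
The classes of $c_0$ and $c_-$ are independent in $H_1(E;\R)$.
So there is a closed one-form $\alpha$ on $E$ with $\alpha=dt$ on $\mathcal A$ and $\int_{c_-}\alpha=-m$.
Then $\gamma_\eps^*\alpha=dh$ for a function $h$ on $S^1$ which is independent of $\eps$ and equals
$t(\sigma)$ on $[-1,1]$.
Define $X$ by $\iota_X\omega_0=\alpha$, so that $X=\partial_p$ on $\mathcal A$, and let $\phi^\tau$ be
its local flow. Denote the coordinates on the second copy of $\mathcal A$ by $(s,q)$.
Put $f(s)=a\sin2\pi s$ and
$$
i_\eps:S^1\times\R/\Z\to E\times\mathcal A,\qquad
i_\eps(\sigma,s)=\Bigl(\phi^{f(s)}(\gamma_\eps(\sigma)),\ \bigl(s,\,h(\sigma)f'(s)\bigr)\Bigr).
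$$
Here $0<a<\eta$ is fixed, independently of $\eps$, so small that this map is defined.

On the pair $(\partial_\sigma,\partial_s)$ the symplectic forms of the two factors take the values
$-h'f'$ and $h'f'$. Thus $i_\eps$ is a Lagrangian immersion.
For $\eps>0$ it is injective, since its second component determines $s$ and then its first component
determines $\sigma$. Let $T_\eps$ be its image.

The torus $T_\eps$ is exact. Indeed, the loop $s=0$ projects to $\gamma_\eps$ and to a loop in a segment.
A loop $\sigma=\text{const}$ projects to a path traversed back and forth and to the graph of an exact
form over $c_0$. Letting $a$ decrease to zero deforms $T_\eps$ to $\gamma_\eps\times c_0$, so the Maslov
class of $T_\eps$ is zero.

The torus $T'=c_+\times c_+$ is also exact with zero Maslov class.
It meets $T_\eps$ in the $m$ points
$$
x_j=i_\eps(\sigma_j,0)=\bigl((0,p_\eps(\sigma_j)),\,(0,2\pi aj)\bigr),\qquad j=1,\dots,m .
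$$
For $|\sigma|\le\frac12$, the map $i_\eps$ parametrizes the graph of the differential of
$$
F(t,s)=tf(s)+\int p_\eps\,dt,\qquad \tfrac34\le t\le m+\tfrac14 .
$$
In the Darboux chart
\begin{equation}\label{eq:chart}
(t-j,\ s,\ p-\partial_tF,\ q-\partial_sF)\in\R^2\times\R^2=\C^2
\end{equation}
centred at $x_j$, this sheet of $T_\eps$ is $\R^2$ and $T'$ is $i\R^2$.
Even for $\eps=0$ the points $x_j$ are distinct, and each has a single preimage under the immersion $i_0$.
Hence there is a radius $R>0$, {\it independent of small $\eps$}, such that the balls of radius $R$ in
these charts are disjoint and meet $T_\eps\cup T'$ only in $\R^2\cup i\R^2$.

\smallskip
\noindent{\it Step 3. Surgery.}
In the $j$-th ball replace $\R^2\cup i\R^2$ by the Lagrangian neck
$$
\{\zeta e\mid \zeta\in\Gamma_j,\ e\in S^1\subset\R^2\}.
$$
Here $\Gamma_j\subset\C\setminus\{0\}$ is the boundary of the first quadrant with its corner rounded off
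convexly inside the quadrant, near the origin.
The area $A_j$ which is cut off can be any number in an interval $(0,A_*)$, where $A_*$ depends only on $R$.
We obtain an embedded Lagrangian surface $B$ with Euler characteristic $-2m$.

The group $H_1(B;\Z)$ is generated by loops in the two punctured tori, on which the periods of
$\lambda_0$ and the Maslov class vanish, and by loops $\ell_1,\dots,\ell_{m-1}$.
The loop $\ell_j$ runs in $T_\eps$ along $s=0$ from the $j$-th neck to the $(j+1)$-st, and returns in $T'$,
staying in $\mathcal A\times\mathcal A$.
It crosses the two necks in opposite directions, so Stokes' theorem gives
$$
\int_{\ell_j}\lambda_0=\int_{\sigma_j}^{\sigma_{j+1}}p_\eps t'\,d\sigma\ \pm\ (A_{j+1}-A_j).
$$
The integral on the right has absolute value at most $\eps\eta$.
Take $\eps>0$ small with $m\eps\eta<A_*/2$, and put $A_1=A_*/2$.
We can then choose $A_2,\dots,A_m\in(0,A_*)$ successively so that all these periods vanish.
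Thus $B$ is exact.

Finally, the differentials of the charts (\ref{eq:chart}) are linear symplectic shears fixing the
vertical plane pointwise. Such shears form a convex set.
We can therefore interpolate them along the part of $\ell_j$ in $T'$ to get a contractible loop of shears.
After applying this loop, the tangent plane of $B$ along $\ell_j$ is horizontal on $T_\eps$ and vertical
on $T'$. In the two necks it follows paths with opposite changes of squared phase.
Hence $\mu_B(\ell_j)=0$, and so $\mu_B=0$.
In particular $B$ is orientable, and its genus is $m+1=g$.
\hfill\qed

\section{Fundamental groups}

Theorem \ref{thm:groups} follows from Theorem \ref{thm:Weinstein} and the next proposition,
since $\pi_1(K_N)$ is $\Z$ for $N\ge3$ and $\Z^2$ for $N=2$.

\begin{pro}\label{pro:Heegaard}
For all $p,q\ge1$ there is a $12$-dimensional Weinstein domain $Y$, with trivialized tangent bundle,
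such that every group with $p$ generators and $q$ relators is the fundamental group of an exact
Lagrangian submanifold of $Y$ with zero Maslov class.
\end{pro}

These submanifolds lie over arcs in a surface, like matching cycles in a Lefschetz fibration
\cite{SeidelBook}. The relators are recorded by the monodromy along the arc.

\smallskip

\noindent{\bf Proof.} \
{\it Step 1. A splitting.}
Let $V$ be the boundary connected sum of $p$ copies of $S^1\times D^5$ and $q$ copies of $D^2\times S^4$.
Its boundary $Q$ is the connected sum of $p+q$ copies of $S^1\times S^4$.
The group $\pi_1(Q)$ is free on $x_1,\dots,x_p,y_1,\dots,y_q$, and $\pi_1(V)$ is its quotient by the $y_i$.

The manifold $Q$ also bounds a handlebody with $p+q$ one-handles.
Sliding these handles gives orientation preserving based diffeomorphisms $\psi_{ij}$ of $Q$ which send
$y_i$ to $y_ix_j$ and fix the other generators.
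Given words $R_1,\dots,R_q$ in the $x_j$, some product $\psi$ of the $\psi_{ij}^{\pm1}$ sends $y_i$ to
$y_iR_i$ for all $i$. By van Kampen's theorem,
\begin{equation}\label{eq:pi1}
\pi_1(V\cup_\psi V)\cong\langle x_1,\dots,x_p\mid R_1,\dots,R_q\rangle .
\end{equation}
List the $\psi_{ij}$ as $\psi_1,\dots,\psi_{l-1}$ and put $\psi_l=\mathrm{id}$.

\smallskip
\noindent{\it Step 2. The domain.}
Let $B_0=V\cup(Q\times[0,1])\cup V$ be the double of $V$, with a product metric on the middle part.
Choose $0<t_1<\dots<t_l<1$.
The unit conormal bundle of $Q\times\{t_i\}$ consists of two Legendrian copies $Q_i^\pm$ of $Q$ in the
boundary of $D^*B_0$.
For each $i$, attach to $D^*B_0$ the product of a small cotangent disc bundle of $Q$ with a
two-dimensional one-handle. Use the identity at $Q_i^+$ and the cotangent lift of $\psi_i$ at $Q_i^-$.
This is the connected sum along two copies of a Weinstein hypersurface, and its result $Y$ is again a
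Weinstein domain (see \cite{Avdek} and \cite[Section 3.1]{Eliashberg}).

Let $S$ be the oriented surface obtained from the rectangle $D^*[0,1]=[0,1]\times[-1,1]$ by attaching,
for each $i$, a band from $(t_i,1)$ to $(t_i,-1)$.
The zero sections of the $T^*Q$ factors form a flat $Q$-bundle
$$
\mathcal Q\to S,\qquad \mathcal Q\subset Y,
$$
with monodromy $\psi_i$ along the $i$-th band.
On $\mathcal Q$ the symplectic form is the pull-back of an area form on $S$.

We claim that $TY$ is trivial.
Since $V$ embeds in $\R^6$, its double $B_0$ has a stable framing.
Its complexification stably trivializes $TY$ over $D^*B_0$.
Its restriction to $Q$ does the same over each handle.
The two agree at $Q_i^+$, and at $Q_i^-$ they differ by the complexification of a map $\beta_i:Q\to SO$.
Now $Q$ has cells only in dimensions $0,1,4,5$, and $\pi_4(SO)=\pi_5(SO)=0$.
Hence $\beta_i$ factors up to homotopy through the retraction of $Q$ onto its one-skeleton.
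As $\pi_1(SO)\to\pi_1(U)$ is zero, $\beta_i$ is null-homotopic in $U$.
So the stable trivialization extends over $Y$.
Because $Y$ has the homotopy type of a $6$-dimensional complex, it comes from a trivialization of $TY$.
The Maslov class of $B_0$ with respect to it is zero.

\smallskip
\noindent{\it Step 3. The Lagrangian submanifolds.}
Let $\gamma\subset S$ be a properly embedded arc from $(0,0)$ to $(1,0)$ which agrees with
$\gamma_0=[0,1]\times\{0\}$ near its ends. Then
$$
B_\gamma=V\cup\mathcal Q|_\gamma\cup V
$$
is a Lagrangian submanifold of $Y$.
It is diffeomorphic to $V\cup_\psi V$, where $\psi$ is the monodromy along $\gamma$.
Its fundamental group is generated by loops in the first copy of $V$, which is a part of $B_0$.
Therefore $B_\gamma$ is exact and has zero Maslov class.

It remains to realize every product of the $\psi_i^{\pm1}$ by an embedded arc.
The component of $\partial S$ through $(1,0)$ runs once along the $l$-th band and along no other band,
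and it does not contain $(0,0)$.
Since $\psi_l=\mathrm{id}$, the flat bundle extends over the surface $\bar S$ obtained by capping this
component with a disc.
Push this disc around an arbitrary loop $\ell$ in $\bar S$.
We obtain a diffeomorphism of $\bar S$ which is the identity near the disc and near $\partial\bar S$.
It takes $\gamma_0$ to an embedded arc $\gamma\subset S$ which is homotopic in $\bar S$ to $\gamma_0$
followed by $\ell$.
Thus every element of the monodromy group occurs, and (\ref{eq:pi1}) completes the proof.
\hfill\qed

\smallskip

\noindent{\bf Proof of Corollary \ref{cor:undecidable}.} \
Fix a finitely presented group with unsolvable word problem.
The Adian-Rabin construction \cite{Rabin} (see also \cite[Section 3]{Miller}) assigns effectively to each
word $w$ in its generators a presentation of a group $G_w$ which is trivial if and only if $w=1$.
The numbers $p$ and $q$ of generators and relators of $G_w$ do not depend on $w$.
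For $n\ge n_1(p,q)$, Theorem \ref{thm:groups} realizes all the groups $G_w\times\pi_1(K_N)$.
Such a group is isomorphic to $\pi_1(K_N)$ if and only if $G_w$ is trivial.
\hfill\qed

\section{Concluding remarks}

Our construction stops exactly at $N_L=2(n+1)/3$.
Lemma \ref{lem:three} works in every ball of capacity greater than $3$, whereas this value of $N_L$
would require capacity $3$ itself.
The constant in the lemma cannot be lowered in general: for $B=S^1$ and $N=2$ the product is a
three-torus, which does not embed with type $2$ in a smaller ball by \cite{CM}.
In particular, we do not decide the problem raised in \cite[Section 7]{Iriyeh} of whether a monotone
$L\subset\CP^8$ with $N_L=6$ has the $\Z_2$-cohomology of $SU(3)/\Z_3$.

All our examples lie in an affine chart, and so have positive first Betti number.
They show that for $k\ge4$ a torsion hypothesis like that of Theorem \ref{thm:Iriyeh} cannot be replaced
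by its consequence for $N_L$. They leave open whether the torsion hypothesis itself gives finiteness.

\smallskip

\noindent{\bf Question.}
Does each $\CP^n$ contain only finitely many homotopy types of Lagrangian submanifolds with finite
first homology group?

\begin{thebibliography}{99}

\bibitem{ALP94} M. Audin, F. Lalonde and L. Polterovich,
{\it Symplectic rigidity: Lagrangian submanifolds},
in: Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994, 271--321.

\bibitem{Avdek} R. Avdek,
{\it Liouville hypersurfaces and connect sum cobordisms},
J. Symplectic Geom. 19 (2021), 865--957.

\bibitem{Biran06} P. Biran,
{\it Lagrangian non-intersections}, Geom. Funct. Anal. 16 (2006), 279--326.

\bibitem{BP} J. Brendel and A. Piccirilli,
{\it On Lagrangians of Oakley--Usher type}, arXiv:2607.15136.

\bibitem{CE} K. Cieliebak and Y. Eliashberg,
{\it From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

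\bibitem{CM} K. Cieliebak and K. Mohnke,
{\it Punctured holomorphic curves and Lagrangian embeddings}, Invent. Math. 212 (2018), 213--295.

\bibitem{Damian12} M. Damian,
{\it Floer homology on the universal cover, Audin's conjecture and other constraints on Lagrangian
submanifolds}, Comment. Math. Helv. 87 (2012), 433--462.

\bibitem{Demailly} J.-P. Demailly,
{\it Complex analytic and differential geometry}, online book, 2012.

\bibitem{Eliashberg} Y. Eliashberg,
{\it Weinstein manifolds revisited}, Proc. Sympos. Pure Math. 99 (2018), 59--82.

\bibitem{Forstneric} F. Forstneri\v c,
{\it Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem{Iriyeh} H. Iriyeh,
{\it Symplectic topology of Lagrangian submanifolds of $\CP^n$ with intermediate minimal Maslov numbers},
arXiv:1401.0777.

\bibitem{Keating} A. Keating,
{\it Families of monotone Lagrangians in Brieskorn--Pham hypersurfaces}, arXiv:2002.00286.

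\bibitem{KS} M. Konstantinov and J. Smith,
{\it Monotone Lagrangians in $\CP^n$ of minimal Maslov number $n+1$}, arXiv:1810.00833.

\bibitem{Miller} C. F. Miller III,
{\it Decision problems for groups: survey and reflections},
in: Algorithms and classification in combinatorial group theory, MSRI Publ. 23, Springer, 1992, 1--59.

\bibitem{OU} J. Oakley and M. Usher,
{\it On certain Lagrangian submanifolds of $S^2\times S^2$ and $\CP^n$},
Algebr. Geom. Topol. 16 (2016), 149--209.

\bibitem{Oganesyan} V. Oganesyan,
{\it Zoo of monotone Lagrangians in $\CP^n$}, arXiv:2110.11326.

\bibitem{Polterovich91} L. Polterovich,
{\it The surgery of Lagrange submanifolds}, Geom. Funct. Anal. 1 (1991), 198--210.

\bibitem{Polterovich91'} L. Polterovich,
{\it Monotone Lagrange submanifolds of linear spaces and the Maslov class in cotangent bundles},
Math. Z. 207 (1991), 217--222.

\bibitem{Rabin} M. O. Rabin,
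{\it Recursive unsolvability of group theoretic problems}, Ann. of Math. 67 (1958), 172--194.

\bibitem{Seidel00} P. Seidel,
{\it Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000), 103--149.

\bibitem{SeidelBook} P. Seidel,
{\it Fukaya categories and Picard--Lefschetz theory}, European Math. Soc., 2008.

\bibitem{Vianna} R. Vianna,
{\it Infinitely many exotic monotone Lagrangian tori in $\CP^2$}, J. Topol. 9 (2016), 535--551.

\bibitem{WN} D. Witt Nystr\"om,
{\it Okounkov bodies and the K\"ahler geometry of projective manifolds}, arXiv:1510.00510.

\end{thebibliography}

\end{document}
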